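\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\n}{\mathscr N}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Classification by traces]{Classification of pseudo $H$-type algebras by a trace computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
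\subjclass[2020]{Primary 17B30; Secondary 15A66, 22E25}
\keywords{Pseudo $H$-type algebra, admissible Clifford module, signature, character}

\begin{abstract}
We give a short proof of the Furutani--Markina classification of the pseudo $H$-type Lie algebras $\n_{r,s}(U)$. In a suitable Euclidean structure on the admissible module $U$, the Lie bracket is given by the generators of a finite orthogonal group. The character of this group depends only on $\dim U$ and on one signature $\sigma(U)$, and $|\sigma(U)|$ is an invariant of the Lie algebra. The argument treats all pairs $(r,s)$ at once. It also decides when $\n_{r,s}(U)$ and $\n_{s,r}(\tilde U)$ are isomorphic, and corrects an earlier statement on this question.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the isomorphism problem for the 2-step nilpotent Lie algebras built from real Clifford modules. Suppose that the Clifford algebra $\Cl_{r,s}$ of $\R^{r,s}$ acts on a space $U$, and that the operators $J_z$, $z\in\R^{r,s}$, are skew for a non-degenerate symmetric form on $U$. The rule $\la z,[x,y]\ra_{r,s}=\la J_zx,y\ra_U$ then makes $U\oplus\R^{r,s}$ into the {\it pseudo $H$-type Lie algebra} $\n_{r,s}(U)$. The positive definite case is due to Kaplan~\cite{Ka}, and its classification can be found in~\cite{BTV}. Indefinite forms were brought in by Ciatti~\cite{Ci}, see also~\cite{GKM}.

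Furutani and Markina classified these algebras, for minimal modules in~\cite{FM1} and for arbitrary modules in~\cite[Theorems 4.1.1--4.1.3]{FM2}. They use periodicity to reduce to finitely many pairs $(r,s)$, tabulate systems of commuting involutions for these pairs, and build isomorphisms from bases adapted to the involutions.

We prove the same theorems without periodicity, tables or adapted bases. Every admissible module carries an involution $\eta$ that turns its scalar product into a positive definite one and normalises the Clifford action. In this Euclidean structure the components of the bracket are complex structures $I_i=\eta J_{z_i}$, any two of which commute or anticommute. They generate a finite group, so their traces determine the Lie algebra. Apart from $\dim U$, only one trace can be non-zero. It occurs for $r\equiv3\pmod 4$ and equals the signature $\sigma(U)$ of the form $\la J_{z_1}\cdots J_{z_r}x,y\ra_U$. Conversely, this form is an alternating product of components of the bracket and their inverses, which makes $|\sigma(U)|$ an invariant. The relations between the $I_i$ are symmetric in $r$ and $s$, so the same proof compares $\n_{r,s}$ with $\n_{s,r}$. Here the answer differs from~\cite[Theorem 4.6.2]{FM2}, as we explain in Section~\ref{sec:final}.

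Several ingredients have earlier sources. The form defining $\sigma(U)$ is, up to sign, the canonical form of Cort\'es~\cite{Co}, who classified the extended Poincar\'e algebras with $r\equiv3\pmod4$; these are larger algebras, containing $\mathfrak{so}(r,s)$. For such $r$ the bracket is expressed through this form in~\cite{AL,La}, and Proposition~\ref{prop:minimal} is essentially known from~\cite{Ci,Co}. The involution $\eta$ is a fundamental symmetry in the sense of Krein spaces. Characters of finite groups were applied to Clifford relations by Eckmann~\cite{Ec}, and the trace of the volume element is a classical invariant of definite Clifford systems~\cite{FKM}. Relation~\eqref{eq:iso}, the conformality of an isomorphism on the centre, and the lifting of reflections all appear in~\cite{FM1,FM2,FM3}; we prove them again in a few lines. Our contribution is the reduction to the operators $I_i$ for all $(r,s)$, together with the use of $|\sigma(U)|$ as an invariant of the nilpotent algebra.

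Section~\ref{sec:modules} constructs the operators $I_i$ and computes their traces. Section~\ref{sec:algebras} gives sufficient and necessary conditions for an isomorphism. The classification is stated and deduced in Section~\ref{sec:class}. Beyond linear algebra we use three textbook facts.
\begin{itemize}
\item[(F1)] Real representations of a finite group with equal characters are equivalent~\cite[\S\S 2.3, 12.1]{Se}.
\item[(F2)] Every element of $\Orth(r,s)$ is a product of reflections along non-null vectors~\cite[Chapter I, \S2]{LM}.
\item[(F3)] If $r-s\not\equiv3\pmod4$, then $\Cl_{r,s}$ has one irreducible real module up to equivalence. If $r-s\equiv3\pmod4$, it has two, on which $z_1\cdots z_{r+s}$ acts as $\Id$ and $-\Id$ respectively~\cite[Chapter I, \S\S4--5]{LM}.
\end{itemize}
The last one serves only to translate the result into the notation of~\cite{FM2}.

\section{Admissible modules and their signature}\label{sec:modules}

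\subsection{Definitions}

A {\it scalar product} is a non-degenerate symmetric bilinear form, and an {\it inner product} is a positive definite one. The {\it signature} of a symmetric form is the number of its positive squares minus the number of its negative squares.

Let $n=r+s\geq1$. Fix an orthogonal basis $z_1,\ldots,z_n$ of $\R^{r,s}$ such that $\eps_i=\la z_i,z_i\ra_{r,s}$ equals $1$ for $i\leq r$ and $-1$ for $i>r$. A {\it $\Cl_{r,s}$-module} is a real vector space $U$, $0<\dim U<\infty$, with a linear map $J\colon\R^{r,s}\to\End(U)$ satisfying
\begin{equation}\label{eq:clifford}
J_zJ_w+J_wJ_z=-2\la z,w\ra_{r,s}\Id.
\end{equation}
We abbreviate $J_{z_i}$ to $J_i$. An {\it admissible module} is a $\Cl_{r,s}$-module together with a scalar product $\la\cdot\,,\cdot\ra_U$ for which all $J_z$ are skew; the scalar product is then also called admissible. In this case
\begin{equation}\label{eq:norm}
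\la J_zx,J_zy\ra_U=\la z,z\ra_{r,s}\la x,y\ra_U.
\end{equation}

Put $\Omega=J_1\cdots J_r$, the product over the positive basis vectors only. A product of $r$ anticommuting skew operators is $(-1)^{r(r+1)/2}$ times its adjoint. Hence $\Omega$ is symmetric when $r\equiv3\pmod4$.

\begin{definition}
For $r\equiv3\pmod4$, let $\sigma(U)$ be the signature of the form $\la\Omega x,y\ra_U$. For all other $r$, let $\sigma(U)=0$.
\end{definition}

The number $\sigma(U)$ is additive on orthogonal sums. It changes sign when either $J$ or $\la\cdot\,,\cdot\ra_U$ is replaced by its negative.

\subsection{A Euclidean structure on an admissible module}\label{sec:euclid}

On any $\Cl_{r,s}$-module the $J_i$ generate a finite group. By averaging, choose an inner product $g$ for which they are orthogonal. The $g$-transpose of $J_i$ is then $J_i^{-1}=-\eps_iJ_i$. Every scalar product on $U$ can be written as $g(Sx,y)$ with $S$ invertible and $g$-symmetric, and it is admissible if and only if
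\begin{equation}\label{eq:S}
SJ_i=\eps_iJ_iS,\qquad i=1,\ldots,n.
\end{equation}

\begin{lemma}\label{lem:eta}
An admissible module $U$ has a linear involution $\eta$ such that $(x,y)=\la\eta x,y\ra_U$ is an inner product and $\eta J_i=\eps_iJ_i\eta$ for all $i$.
\end{lemma}

\begin{proof}
Write $\la x,y\ra_U=g(Sx,y)$, and let $\eta$ act on the $\lambda$-eigenspace of $S$ as the sign of $\lambda$. Then $S\eta$ is $g$-symmetric and positive definite. By~\eqref{eq:S}, the operator $J_i$ sends the $\lambda$-eigenspace to the $\eps_i\lambda$-eigenspace, so $\eta J_i=\eps_iJ_i\eta$.
\end{proof}

Define $I_i=\eta J_i$. Since
\begin{equation}\label{eq:IJ}
(I_ix,y)=\la J_ix,y\ra_U,
\end{equation}
these operators are skew for $(\cdot\,,\cdot)$. From $I_iI_j=\eps_iJ_iJ_j$ we get
\begin{equation}\label{eq:relations}
I_i^2=-\Id,\qquad I_iI_j=-\eps_i\eps_jI_jI_i\quad(i\neq j).
\end{equation}
Thus each $I_i$ is orthogonal. Two different operators anticommute if their signs $\eps$ agree, and commute otherwise. Also $\eta I_i=\eps_iI_i\eta$. For $M\subset\{1,\ldots,n\}$, let $I_M$ be the product of the $I_i$, $i\in M$, in increasing order, with $I_\emptyset=\Id$.

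\begin{lemma}\label{lem:trace}
Let $M\neq\emptyset$. Then $\tr I_M=\sigma(U)$ if $M=\{1,\ldots,r\}$, and $\tr I_M=0$ otherwise.
\end{lemma}

\begin{proof}
Split $M=M_+\cup M_-$ according to the sign of $\eps_i$. Conjugation multiplies $I_M$ by
\[
\begin{array}{ll}
(-1)^{|M_-|},&\text{if we conjugate by }\eta,\\[2pt]
(-1)^{|M_\pm|-1},&\text{if we conjugate by }I_j\text{ with }j\in M_\pm,\\[2pt]
(-1)^{|M_+|},&\text{if we conjugate by }I_j\text{ with }j\leq r,\ j\notin M.
\end{array}
\]
Suppose that $\tr I_M\neq0$, so that none of these factors is $-1$. The first two lines show that $M_-$ is empty and $|M_+|$ is odd. The third then shows that $M=\{1,\ldots,r\}$. For $r\equiv1\pmod4$ this $I_M$ is skew and has trace zero. Hence $r\equiv3\pmod4$.

Now let $r\equiv3\pmod4$ and $M=\{1,\ldots,r\}$. Then $I_M=\eta\Omega$ is symmetric and orthogonal for $(\cdot\,,\cdot)$, so its eigenvalues are $\pm1$. Its trace is therefore the signature of $(I_Mx,y)=\la\Omega x,y\ra_U$.
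\end{proof}

\subsection{Minimal admissible modules for $r\equiv3\pmod4$}\label{sec:minimal}

An admissible module is {\it minimal} if it has the least possible dimension. This subsection is needed only to express $\sigma(U)$ through multiplicities.

\begin{proposition}\label{prop:minimal}
Let $r\equiv3\pmod4$. An irreducible $\Cl_{r,s}$-module $V$ has an admissible scalar product, unique up to a non-zero real factor, and $\sigma(V)=\pm\dim V$. Every admissible module is an orthogonal sum of modules of this kind.
\end{proposition}

\begin{proof}
Take any $\Cl_{r,s}$-module, with $g$ as above. The operator $\Omega$ is a $g$-orthogonal involution, hence $g$-symmetric, and $\Omega J_i=\eps_iJ_i\Omega$. By~\eqref{eq:S}, the form $g(\Omega x,y)$ is admissible.

Let $\la x,y\ra=g(Sx,y)$ be any admissible scalar product. By~\eqref{eq:S}, $S$ commutes with $\Omega$, and $S\Omega$ is $g$-symmetric and commutes with every $J_i$. The eigenspaces of $S\Omega$ are thus submodules. Split each of them $g$-orthogonally into irreducible submodules. On each summand $S=\lambda\Omega$ for some real $\lambda\neq0$. So $S$ preserves the summands, and they are orthogonal for $\la\cdot\,,\cdot\ra$ as well. On a summand we have $\la x,y\ra=\lambda g(\Omega x,y)$, and $\la\Omega x,y\ra=\lambda g(x,y)$ is definite. This proves all the claims.
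\end{proof}

A positive factor in the scalar product can be removed by rescaling $V$. Together with (F3), this gives the following list of minimal admissible modules, up to isometric equivalence. Fix an irreducible admissible module $(V,J,\la\cdot\,,\cdot\ra_V)$.

If $s\not\equiv0\pmod4$, there are two minimal modules,
\begin{equation}\label{eq:two}
V^{r,s;\delta}_{min}=(V,J,\delta\la\cdot\,,\cdot\ra_V),\qquad\delta=\pm.
\end{equation}
If $s\equiv0\pmod4$, then $n$ is odd, and $J\mapsto-J$ exchanges the two irreducible modules. Taking $J_1\cdots J_n=\Id$ on $V$, we obtain four minimal modules,
\begin{equation}\label{eq:four}
V^{r,s;\delta}_{min;\gamma}=(V,\gamma J,\delta\la\cdot\,,\cdot\ra_V),\qquad\gamma,\delta=\pm.
\end{equation}
For a suitable sign of $\la\cdot\,,\cdot\ra_V$ these are the labels of~\cite{FM2}. Indeed, in the case~\eqref{eq:four} the upper index is defined there as the sign of the scalar product on the common fixed space of certain products of four operators $J_i$. Such products do not change under $J\mapsto-J$.

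\section{Pseudo $H$-type Lie algebras and their isomorphisms}\label{sec:algebras}

\subsection{Definition of the Lie algebras}

Let $U$ be an admissible $\Cl_{r,s}$-module. The Lie algebra $\n_{r,s}(U)$ is the space $U\oplus\R^{r,s}$ in which $\R^{r,s}$ is central and the bracket $[x,y]\in\R^{r,s}$ of $x,y\in U$ is determined by $\la z,[x,y]\ra_{r,s}=\la J_zx,y\ra_U$. By~\eqref{eq:IJ},
\begin{equation}\label{eq:bracket}
[x,y]=\sum_{i=1}^n(I_ix,y)\,\eps_iz_i.
\end{equation}
Since $I_1$ is invertible, the centre is exactly $\R^{r,s}$.

Below, $\tilde U$ is an admissible $\Cl_{\tilde r,\tilde s}$-module, and the objects attached to it carry a tilde. We shall show that $\n_{r,s}(U)\cong\n_{\tilde r,\tilde s}(\tilde U)$ exactly when $\dim U=\dim\tilde U$ and one of the following holds:
\begin{itemize}
\item[(A)] $(\tilde r,\tilde s)=(r,s)$ and $|\sigma(U)|=|\sigma(\tilde U)|$;
\item[(B)] $(\tilde r,\tilde s)=(s,r)$ and $\sigma(U)=\sigma(\tilde U)=0$.
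\end{itemize}

\subsection{Existence of isomorphisms}

\begin{proposition}\label{prop:sufficient}
If $\dim U=\dim\tilde U$ and {\rm(A)} or {\rm(B)} holds, then $\n_{r,s}(U)\cong\n_{\tilde r,\tilde s}(\tilde U)$.
\end{proposition}

\begin{proof}
Reversing the scalar product of $\tilde U$ reverses both $\sigma(\tilde U)$ and the bracket, and the map $\Id\oplus-\Id$ shows that the isomorphism class is unchanged. So in case (A) we may assume that $\sigma(U)=\sigma(\tilde U)$. In case (B) we renumber the basis $\tilde z_i$ so that $\tilde\eps_i=-\eps_i$; this changes the products $\tilde I_M$ only by signs and relabelling.

In both cases the families $I_i$ and $\tilde I_i$ satisfy the same relations~\eqref{eq:relations}, and Lemma~\ref{lem:trace} gives $\tr I_M=\tr\tilde I_M$ for every $M$. By the relations, each element of the group $G$ generated by the pairs $(I_i,\tilde I_i)$ has the form $\pm(I_M,\tilde I_M)$. Hence $G$ is finite, and its orthogonal representations on $U$ and $\tilde U$ have the same character. By (F1) there is an invertible intertwiner $T\colon U\to\tilde U$. The operator ${}^tTT$ commutes with $G$, so $A=T({}^tTT)^{-1/2}$ is an intertwiner that preserves the inner products $(\cdot\,,\cdot)$. Therefore $(\tilde I_iAx,Ay)=(I_ix,y)$ for all $i$. Define $C$ by $C(\eps_iz_i)=\tilde\eps_i\tilde z_i$. By~\eqref{eq:bracket}, the map $A\oplus C$ is an isomorphism of Lie algebras.
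\end{proof}

\subsection{Invariance of the signature}

We write $A^\tau$ for the adjoint of a linear map $A$ with respect to the given scalar products, which may be indefinite.

\begin{proposition}\label{prop:necessary}
If $\n_{r,s}(U)\cong\n_{\tilde r,\tilde s}(\tilde U)$, then $\dim U=\dim\tilde U$ and {\rm(A)} or {\rm(B)} holds.
\end{proposition}

\begin{proof}
An isomorphism induces linear bijections $C$ of the centres and $A\colon U\to\tilde U$ of the quotients by the centres, with $[Ax,Ay]=C[x,y]$. In particular $U$ and $\tilde U$ have the same dimension $N$. Pair the last identity with $w\in\R^{\tilde r,\tilde s}$ and put $D=C^\tau$. We obtain
\begin{equation}\label{eq:iso}
A^\tau\tilde J_wA=J_{Dw}.
\end{equation}
By~\eqref{eq:clifford}, $|\det J_z|^2=|\la z,z\ra_{r,s}|^N$. Taking determinants in~\eqref{eq:iso} thus gives $|\la Dw,Dw\ra_{r,s}|=c\,|\la w,w\ra_{\tilde r,\tilde s}|$ with a constant $c>0$. Replacing $(A,D)$ by $(tA,t^2D)$ we make $c=1$. The two polynomials $\la Dw,Dw\ra_{r,s}\pm\la w,w\ra_{\tilde r,\tilde s}$ then have product zero, so one of them vanishes identically. In other words, $D$ is an isometry or an anti-isometry.

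Suppose that $\tilde r\equiv3\pmod4$, and put $u_i=D\tilde z_i$. Multiply the relations $A^\tau\tilde J_iA=J_{u_i}$, $i=1,\ldots,\tilde r$, inverting every second one. The inner factors $A$ and $A^\tau$ cancel:
\[
A^\tau\tilde J_1\tilde J_2^{-1}\tilde J_3\cdots\tilde J_{\tilde r}A=J_{u_1}J_{u_2}^{-1}J_{u_3}\cdots J_{u_{\tilde r}}.
\]
Each operator $\tilde J_i$ or $J_{u_i}$ equals its inverse up to sign. Hence
\begin{equation}\label{eq:product}
\la\tilde\Omega Ax,Ay\ra_{\tilde U}=\pm\la Px,y\ra_U,\qquad P=J_{u_1}\cdots J_{u_{\tilde r}},
\end{equation}
and the form $\la Px,y\ra_U$ has signature $\pm\sigma(\tilde U)$.

{\sc Case 1: $D$ is an anti-isometry.} Then $(\tilde r,\tilde s)=(s,r)$. Let $\tilde r\equiv3\pmod4$. The operator $J_{u_1}$ commutes with $P$, because the $u_i$ are orthogonal and $\tilde r$ is odd. Since $\la u_1,u_1\ra_{r,s}=-1$, identity~\eqref{eq:norm} gives
\[
\la PJ_{u_1}x,J_{u_1}y\ra_U=-\la Px,y\ra_U.
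\]
A form equivalent to its negative has signature zero, so $\sigma(\tilde U)=0$. For other $\tilde r$ this holds by definition. The same argument for $(A^{-1},D^{-1})$ gives $\sigma(U)=0$. Thus (B) holds.

{\sc Case 2: $D$ is an isometry.} Then $(\tilde r,\tilde s)=(r,s)$, and we may assume $r\equiv3\pmod4$. Let $\la v,v\ra_{r,s}=\pm1$, and let $R_v$ be the reflection along $v$. By~\eqref{eq:clifford},
\[
J_v^\tau J_zJ_v=-J_vJ_zJ_v=-\la v,v\ra_{r,s}\,J_{R_vz}.
\]
So~\eqref{eq:iso} remains true when $(A,D)$ is replaced by $(AJ_v,-\la v,v\ra_{r,s}R_vD)$. By (F2), finitely many such steps lead to $D=\pm\Id$. Then $P=\pm\Omega$, and~\eqref{eq:product} yields $\sigma(\tilde U)=\pm\sigma(U)$. Thus (A) holds.
\end{proof}

\section{The classification}\label{sec:class}

\subsection{Statements of the main results}

\begin{theorem}\label{th:main}
Let $U$ and $\tilde U$ be admissible modules of $\Cl_{r,s}$ and $\Cl_{\tilde r,\tilde s}$. Then $\n_{r,s}(U)\cong\n_{\tilde r,\tilde s}(\tilde U)$ if and only if $\dim U=\dim\tilde U$ and either
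\begin{itemize}
\item[(A)] $(\tilde r,\tilde s)=(r,s)$ and $|\sigma(U)|=|\sigma(\tilde U)|$, or
\item[(B)] $(\tilde r,\tilde s)=(s,r)$ and $\sigma(U)=\sigma(\tilde U)=0$.
\end{itemize}
\end{theorem}

The next three statements are Theorems 4.1.1--4.1.3 of~\cite{FM2}. In them $U$ and $\tilde U$ are admissible modules of the same algebra $\Cl_{r,s}$.

\begin{theorem}\label{th:1}
For $r\equiv0,1,2\pmod4$, we have $\n_{r,s}(U)\cong\n_{r,s}(\tilde U)$ if and only if $\dim U=\dim\tilde U$.
\end{theorem}

For $r\equiv3\pmod4$, write $U$ and $\tilde U$ as orthogonal sums of minimal admissible modules, as in Section~\ref{sec:minimal}.

\begin{theorem}\label{th:2}
Let $r\equiv3\pmod4$ and $s\equiv0\pmod4$. Let $V^{r,s;\delta}_{min;\gamma}$ occur $p^\delta_\gamma$ times in $U$, and put
\[
p=p^+_++p^-_-,\qquad q=p^-_++p^+_-.
\]
Define $\tilde p,\tilde q$ in the same way for $\tilde U$. Then $\n_{r,s}(U)\cong\n_{r,s}(\tilde U)$ if and only if $(p,q)=(\tilde p,\tilde q)$ or $(p,q)=(\tilde q,\tilde p)$.
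\end{theorem}

\begin{theorem}\label{th:3}
Let $r\equiv3\pmod4$ and $s\equiv1,2,3\pmod4$. Let $V^{r,s;+}_{min}$ and $V^{r,s;-}_{min}$ occur $p$ and $q$ times in $U$, and $\tilde p$ and $\tilde q$ times in $\tilde U$. Then $\n_{r,s}(U)\cong\n_{r,s}(\tilde U)$ if and only if $(p,q)=(\tilde p,\tilde q)$ or $(p,q)=(\tilde q,\tilde p)$.
\end{theorem}

\subsection{Proofs of Theorems~\ref{th:main}--\ref{th:3}}

Theorem~\ref{th:main} is the union of Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}. When $(\tilde r,\tilde s)=(r,s)$, condition (B) implies (A). So for fixed $(r,s)$ the numbers $\dim U$ and $|\sigma(U)|$ form a complete set of invariants. For $r\not\equiv3\pmod4$ the second number is zero, which proves Theorem~\ref{th:1}.

Let $r\equiv3\pmod4$, and let $d$ be the dimension of the module $V$ in~\eqref{eq:two} or~\eqref{eq:four}. Proposition~\ref{prop:minimal} gives $\sigma(V)=\pm d$. Since $\sigma$ is odd in $J$ and in the scalar product,
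\[
\sigma(V^{r,s;\delta}_{min})=\delta\,\sigma(V),\qquad\sigma(V^{r,s;\delta}_{min;\gamma})=\gamma\delta\,\sigma(V).
\]
By additivity, in the setting of either Theorem~\ref{th:2} or Theorem~\ref{th:3},
\begin{equation}\label{eq:pq}
\dim U=d\,(p+q),\qquad|\sigma(U)|=d\,|p-q|.
\end{equation}
To know these two numbers is the same as to know the unordered pair $\{p,q\}$. This proves both theorems.\qed

\subsection{Comparison of $\n_{r,s}$ with $\n_{s,r}$}\label{sec:final}

Theorem~\ref{th:main} and~\eqref{eq:pq} also give the following.

\begin{corollary}\label{cor:swap}
Let $r\neq s$, and let $U$ and $\tilde U$ be admissible modules of $\Cl_{r,s}$ and $\Cl_{s,r}$. Then $\n_{r,s}(U)\cong\n_{s,r}(\tilde U)$ if and only if all of the following hold:
\begin{itemize}
\item[(1)] $\dim U=\dim\tilde U$;
\item[(2)] $p=q$, in case $r\equiv3\pmod4$;
\item[(3)] $\tilde p=\tilde q$, in case $s\equiv3\pmod4$.
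\end{itemize}
\end{corollary}

If neither $r$ nor $s$ is congruent to $3$ modulo $4$, this is the first assertion of~\cite[Theorem 4.6.2]{FM2}. The other two assertions of that theorem do not hold as printed in the arXiv version of March 2017, which is the only version we have consulted. The second says that for certain pairs, among them $(3,0)$, the algebras are isomorphic when the dimensions agree and $pq=0$. The third says that for certain pairs, among them $(3,1)$, they are never isomorphic. The correct condition is $p=q$, as two examples illustrate.

\begin{example}
Give $\mathbb H\oplus\mathbb H$ its standard inner product. Let $L_1,L_2,L_3$ be the left multiplications by $i,j,k$, let $I_a=\diag(L_a,-L_a)$, and let $\eta$ exchange the two summands. With $J_a=I_a$ we get an admissible $\Cl_{3,0}$-module $U$ having $\Omega=\diag(-\Id,\Id)$, so $p=q=1$. With $\tilde J_a=\eta I_a$ and the scalar product $(\eta x,y)$ we get an admissible $\Cl_{0,3}$-module $\tilde U$. The two brackets have the same components $(I_ax,y)$, up to an overall sign. Hence $\n_{0,3}(\tilde U)\cong\n_{3,0}(U)$. This algebra is not isomorphic to the $H$-type algebra with $(p,q)=(2,0)$, for which $|\sigma|=8$.
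\end{example}

\begin{example}
Let $V=V^{3,1;+}_{min}$. Equip $\tilde U=V\otimes\mathbb C$ with the operators $\sqrt{-1}\,J_z$ and with the real part of the complex bilinear extension of $\la\cdot\,,\cdot\ra_V$. This is an admissible module for the form $-\la\cdot\,,\cdot\ra_{3,1}$, that is, for $\Cl_{1,3}$. Its real dimension is $2\dim V$, so Corollary~\ref{cor:swap} gives
\[
\n_{3,1}\big(V^{3,1;+}_{min}\oplus V^{3,1;-}_{min}\big)\cong\n_{1,3}(\tilde U).
\]
\end{example}

\end{document}
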